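\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\divf}{\operatorname{div}_f}

\begin{document}

\title{A short proof of the instability of the BCCD soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Naff and Ozuch that the BCCD shrinking soliton is linearly unstable. The unstable direction comes from a single $2$-form: the Riesz representative, among closed weighted-$L^2$ forms, of integration over a $2$-cycle on which the first Chern class vanishes. The argument uses no spectral theory, no Hodge isomorphism and no four-dimensional curvature decomposition.
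\end{abstract}

\section*{Introduction}

Shrinking solitons model finite-time singularities of Ricci flow, and a flow with generic initial data is expected to encounter only the \emph{stable} ones. Cao, Hamilton and Ilmanen \cite{chi04} proposed to test stability with the second variation of Perelman's entropy; see also \cite{cz12}. Among K\"ahler shrinkers, the compact ones with $\dim H^{1,1}\geqslant 2$ are unstable \cite{chi04,hm11}, while the noncompact blowdown soliton of \cite{fik} is stable \cite{no25a}. Naff and Ozuch \cite{no25b} treated the soliton of Bamler, Cifarelli, Conlon and Deruelle \cite{bccd} on $\mathrm{Bl}_1(\mathbb{C}\times\mathbb{CP}^1)$ and found it to be unstable. This note gives a simpler proof of their result.

\subsection*{Instability of the BCCD soliton}

All shrinkers below are complete and scaled so that $\Ric+\Hess f=\frac12 g$. We write $L^2_f=L^2(e^{-f}d\mu_g)$, and $H^2_f$ for the tensors lying in $L^2_f$ together with their first two covariant derivatives. The weighted Lichnerowicz Laplacian is $L_f=\Delta_f+2R$.

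\begin{theorem}[{Instability of the BCCD soliton, \cite[Theorem 1]{no25b}}]\label{thm:main}
The BCCD soliton carries a smooth symmetric $2$-tensor $h\in H^2_f$, not identically zero, such that
\begin{equation}\label{eq:goal}
L_fh=h,\qquad \divf h=0,\qquad h\perp_{L^2_f}\Ric .
\end{equation}
Consequently:
\begin{enumerate}
\item $\langle L_fh,h\rangle_{L^2_f}>0$, so the soliton is linearly unstable in the sense of \cite{chi04};
\item $e^th$, $t\in(-\infty,0]$, is a nonzero ancient solution of $(\partial_t-L_f)(e^th)=0$ with uniformly bounded $L^2_f$-norm.
\end{enumerate}
\end{theorem}

Here is the construction. Let $E$ be the exceptional curve and $F$ a smooth fiber of the projection to $\mathbb{C}$. Define a closed $2$-form $\gamma\in L^2_f$ by requiring
\[
\langle\gamma,\beta\rangle_{L^2_f}=2\int_E\beta-\int_F\beta\qquad\text{for all closed }\beta\in L^2_f .
\]
The right side vanishes on exact forms and on the Ricci form, but not identically. So $\gamma$ is divergence-free, orthogonal to the Ricci form, and nonzero. A short computation then shows that $h=\gamma(\cdot,J\cdot)$ is the required tensor.

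\subsection*{Relation to earlier work}

The idea of turning harmonic $(1,1)$-forms into unstable directions is due to \cite{chi04}. Its weighted version is due to Hall and Murphy, and Steps 1 and 2 of Proposition \ref{prop:eigen} below are a direct derivation of the case we need of their identities \cite[Lemmas 4.1 and 4.3]{hm11}; compare \cite[Section 3.1]{lt26}.

On a noncompact soliton the difficulty is to produce the form. The proof in \cite{no25b} starts from Thom forms of $E$ and $F$, chosen of type $(1,1)$. It corrects each by fixing a gauge and inverting the weighted Hodge Laplacian on $1$-forms, using discreteness of the spectrum as in \cite{cm21}. It then projects to type $(1,1)$ and applies a Weitzenb\"ock formula on $\Lambda^2\otimes\Lambda^2$. Alternatively, one can now combine the identities of \cite{hm11} with He's Hodge theorem for shrinkers \cite[Theorem 1.4]{he26}, which rests on Agmon-type estimates.

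We keep the two curves of \cite{no25b}, but replace these existence arguments by one application of the Riesz representation theorem. The type of the form never has to be arranged, because it is automatically $(1,1)$. The Riesz step is an instance of the classical method of orthogonal projection \cite{weyl40}; see \cite[Theorem 5.7]{bue99} for the weighted setting. That periods pass to $L^2$ limits is an observation of de Rham, recalled in \cite[Lemma 2.1]{he26}. None of these results is assumed below.

Besides textbook material, we use the following facts.
\begin{itemize}
\item[(A)] The BCCD soliton is a complete gradient K\"ahler shrinker on $\mathrm{Bl}_1(\mathbb{C}\times\mathbb{CP}^1)$ with bounded scalar curvature \cite[Theorem A]{bccd}.
\item[(B)] On a complete four-dimensional gradient shrinker with bounded scalar curvature, $|\Rm|$ and $|\nabla\Rm|$ are bounded \cite[Theorem 1.4]{mw15}.
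\item[(C)] On a complete gradient shrinker, $\int_Me^{-f}d\mu_g<\infty$ \cite{cz10}.
\end{itemize}

\section{The Weitzenb\"ock formula for weighted harmonic $2$-forms}

Let $(M,g,f)$ be a gradient shrinker of any dimension. We compute in orthonormal frames and sum over repeated indices, with the following conventions.
\begin{itemize}
\item Forms are skew-symmetric tensors and carry the tensor norm.
\item On $1$-forms, $(\nabla_k\nabla_i-\nabla_i\nabla_k)\alpha_j=R_{kijl}\alpha_l$, and $\Ric_{il}=R_{kikl}$. We write $R_{ki}\cdot$ for the action of this commutator on arbitrary tensors.
\item With $f_k=\nabla_kf$, we have $\Delta_f=(\nabla_k-f_k)\nabla_k$.
\item For any $2$-tensor $T$, symmetric or not,
\[
(\divf T)_j=(\nabla_k-f_k)T_{kj},\qquad R(T)_{ij}=R_{ikjl}T_{kl},\qquad L_fT=\Delta_fT+2R(T).
\]
\end{itemize}

The soliton equation enters through two standard identities. The first is
\begin{equation}\label{eq:divRm}
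(\nabla_k-f_k)R_{kijl}=0,
\end{equation}
see for instance \cite[Section 1]{mw15}. The second holds for any tensor $S$, of which we display only the first index:
\begin{equation}\label{eq:comm}
(\nabla_k-f_k)\nabla_iS_k=\nabla_i\big((\nabla_k-f_k)S_k\big)+\tfrac12S_i+R_{ki}\cdot S_k .
\end{equation}
Here $R_{ki}\cdot$ acts on the undisplayed indices. Indeed, commuting $\nabla_k$ with $\nabla_i$ produces $\Ric_{ik}S_k+R_{ki}\cdot S_k$, moving $f_k$ inside $\nabla_i$ produces $(\Hess f)_{ik}S_k$, and $\Ric+\Hess f=\frac12g$.

We need one estimate, obtained by the usual cutoff argument.

\begin{lemma}\label{lem:cutoff}
If $T$ is a smooth tensor with $T,\Delta_fT\in L^2_f$, then $\|\nabla T\|^2_{L^2_f}\leqslant-2\langle\Delta_fT,T\rangle_{L^2_f}$.
\end{lemma}

\begin{proof}
By completeness, there are compactly supported Lipschitz functions $0\leqslant\chi\leqslant1$ with $\chi=1$ on a ball of radius $r$ about a fixed point and $|\nabla\chi|\leqslant 1/r$. Integration by parts gives
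\begin{align*}
\|\chi\nabla T\|^2_{L^2_f}
&=-\langle\Delta_fT,\chi^2T\rangle_{L^2_f}-2\langle\chi\nabla T,d\chi\otimes T\rangle_{L^2_f}\\
&\leqslant-\langle\Delta_fT,\chi^2T\rangle_{L^2_f}+\tfrac12\|\chi\nabla T\|^2_{L^2_f}+2r^{-2}\|T\|^2_{L^2_f}.
\end{align*}
Absorb the middle term and let $r\to\infty$.
\end{proof}

\begin{proposition}\label{prop:eigen}
Let $(M,g,J,f)$ be a K\"ahler shrinker with $|\Rm|$ and $|\nabla\Rm|$ bounded. Let $\gamma\in L^2_f$ be a smooth $2$-form with $d\gamma=0$ and $\divf\gamma=0$. Then $h:=\gamma(\cdot,J\cdot)$ is symmetric, lies in $H^2_f$, and satisfies $\divf h=0$ and $L_fh=h$.
\end{proposition}

\begin{proof}
\emph{Step 1: $L_f\gamma=\gamma$.} The first Bianchi identity gives
\begin{equation}\label{eq:bianchi}
R(\gamma)_{ij}=\tfrac12R_{ijkl}\gamma_{kl},
\end{equation}
so $R(\gamma)$ is a $2$-form. Since $\divf\gamma=0$, identity \eqref{eq:comm} with $S=\gamma$ reads
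\[
(\nabla_k-f_k)\nabla_i\gamma_{kj}=\tfrac12\gamma_{ij}+R_{kijl}\gamma_{kl}=\tfrac12\gamma_{ij}-R(\gamma)_{ij},
\]
which is skew in $i,j$. Since $d\gamma=0$, we have $\nabla_k\gamma_{ij}=\nabla_i\gamma_{kj}-\nabla_j\gamma_{ki}$. Applying $\nabla_k-f_k$ gives $\Delta_f\gamma=\gamma-2R(\gamma)$.

\smallskip
\emph{Step 2: $\divf h=0$ and $L_fh=h$.} As $J$ is parallel, inserting it in the second slot commutes with $\divf$ and $\Delta_f$. It also commutes with $R$, because $\Rm$ is $J$-invariant in its last two slots and $\{Je_l\}$ is an orthonormal frame:
\begin{align*}
R(h)(X,Y)&=\Rm(X,e_k,Y,e_l)\,\gamma(e_k,Je_l)\\
&=\Rm(X,e_k,JY,Je_l)\,\gamma(e_k,Je_l)=R(\gamma)(X,JY).
\end{align*}
So both equations pass from $\gamma$ to $h$.

\smallskip
\emph{Step 3: $h$ is symmetric.} By \eqref{eq:bianchi} and the $J$-invariance of $\Rm$, the $2$-form $R(\gamma)$ is $J$-invariant. Hence $R(h)=R(\gamma)(\cdot,J\cdot)$ is symmetric. Taking skew parts in $\Delta_fh+2R(h)=h$, we find that the skew part $\sigma\in L^2_f$ of $h$ satisfies $\Delta_f\sigma=\sigma$. Lemma \ref{lem:cutoff} gives $0\leqslant-2\|\sigma\|^2_{L^2_f}$, so $\sigma=0$.

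\smallskip
\emph{Step 4: $h\in H^2_f$.} Since $\Delta_fh=h-2R(h)\in L^2_f$, Lemma \ref{lem:cutoff} gives $\nabla h\in L^2_f$. Now apply $\nabla_k-f_k$ to $\nabla_k\nabla_ih=\nabla_i\nabla_kh+R_{ki}\cdot h$. Using \eqref{eq:comm} with $S=\nabla h$ on the first term and \eqref{eq:divRm} on the second,
\[
\Delta_f\nabla_ih=\nabla_i\big(h-2R(h)\big)+\tfrac12\nabla_ih+2R_{ki}\cdot\nabla_kh .
\]
The right side is bounded by $C(|h|+|\nabla h|)$, so it lies in $L^2_f$. Lemma \ref{lem:cutoff} with $T=\nabla h$ gives $\nabla^2h\in L^2_f$.
\end{proof}

\section{Instability of the BCCD soliton}

Let $\rho=\Ric(J\cdot,\cdot)$ be the Ricci form. It is closed and represents $2\pi c_1(M)$. We first prove an instability criterion, which holds in every dimension.

\begin{proposition}\label{prop:criterion}
Let $(M^n,g,J,f)$ be a K\"ahler shrinker with $|\Rm|$ and $|\nabla\Rm|$ bounded. Suppose there are a closed, compactly supported $(n-2)$-form $\psi$ and a closed $2$-form $\alpha\in L^2_f$, both smooth, with
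\[
\int_M\rho\wedge\psi=0\qquad\text{and}\qquad\int_M\alpha\wedge\psi\neq0 .
\]
Then there is a nonzero smooth symmetric $2$-tensor $h\in H^2_f$ satisfying \eqref{eq:goal}.
\end{proposition}

\begin{remark}
If $M$ is compact and $b_2(M)\geqslant2$, Poincar\'e duality provides $\psi$ and $\alpha$, and we recover the theorem of \cite{hm11}. On the stable blowdown soliton, $[\rho]$ spans $H^2(M;\mathbb{R})$ and no such pair exists.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $Z$ be the space of $2$-forms in $L^2_f$ that are closed in the sense of distributions. It is a closed subspace of $L^2_f$, hence a Hilbert space. It contains $\rho$, by the curvature bound and (C). Since $\psi$ has compact support, $\beta\mapsto\int_M\beta\wedge\psi$ is a bounded functional on $Z$. By the Riesz representation theorem, there is $\gamma\in Z$ with
\[
\langle\gamma,\beta\rangle_{L^2_f}=\int_M\beta\wedge\psi\qquad\text{for all }\beta\in Z .
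\]
We make three choices of $\beta$.
\begin{itemize}
\item Taking $\beta=\alpha$ shows that $\gamma\neq0$.
\item Taking $\beta=\rho$ shows that $\gamma\perp_{L^2_f}\rho$.
\item Taking $\beta=d\eta$, with $\eta$ a smooth compactly supported $1$-form, gives $\langle\gamma,d\eta\rangle_{L^2_f}=0$ by Stokes' theorem. That is, $\divf\gamma=0$ in the sense of distributions.
\end{itemize}
Thus $\gamma$ solves the elliptic system $(d+\delta)\gamma=-\iota_{\nabla f}\gamma$, where $\delta=-\operatorname{div}$ is the codifferential, and so it is smooth. Proposition \ref{prop:eigen} now applies to $h=\gamma(\cdot,J\cdot)$. Finally, $T\mapsto T(\cdot,J\cdot)$ is a pointwise isometry taking $\gamma$ to $h$ and $\rho$ to $\Ric$. Hence $h\neq0$ and $h\perp_{L^2_f}\Ric$.
\end{proof}

It remains to find $\psi$ and $\alpha$ on $M=\mathrm{Bl}_1(\mathbb{C}\times\mathbb{CP}^1)$. One form will serve as both. Recall from \cite[\S\S5--6]{bt82} that a closed oriented surface $\Sigma$ in an oriented $4$-manifold $M$ has a Thom form $\psi_\Sigma$. This is a closed, compactly supported $2$-form such that $\int_M\beta\wedge\psi_\Sigma=\int_\Sigma\beta$ for every smooth closed $2$-form $\beta$, and $\int_M\psi_\Sigma\wedge\psi_{\Sigma'}$ is the intersection number $\Sigma\cdot\Sigma'$.

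\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A) and (B), $|\Rm|$ and $|\nabla\Rm|$ are bounded. Let $E$ be the exceptional curve, and let $F=\{z\}\times\mathbb{CP}^1$ be a fiber which avoids the blown-up point. These are smooth rational curves with
\[
E\cdot E=-1,\qquad E\cdot F=F\cdot F=0 .
\]
The adjunction formula $\int_\Sigma\rho=2\pi(2+\Sigma\cdot\Sigma)$ for such curves gives $\int_E\rho=2\pi$ and $\int_F\rho=4\pi$. Therefore $\psi:=2\psi_E-\psi_F$ satisfies
\[
\int_M\rho\wedge\psi=0,\qquad\int_M\psi\wedge\psi=-4 .
\]
Proposition \ref{prop:criterion} with $\alpha=\psi$ yields a nonzero $h\in H^2_f$ satisfying \eqref{eq:goal}. Then $\langle L_fh,h\rangle_{L^2_f}=\|h\|^2_{L^2_f}>0$, which is (1). Also $\partial_t(e^th)=L_f(e^th)$ and $\|e^th\|_{L^2_f}\leqslant\|h\|_{L^2_f}$ for $t\leqslant0$, which is (2).
\end{proof}

\begin{remark}
The forms $\psi_E$ and $\psi_F$ are independent in compactly supported cohomology. However, $\psi_F$ is exact on $M$, since it is cohomologous to the pullback of a $2$-form on $\mathbb{C}$. The corrections $d\eta$ in the arXiv version of \cite{no25b} need not have compact support, so the independence of the two harmonic forms built there does not follow as written. That step is repaired by taking $\rho$ as the second harmonic form, since $\int_F\rho\neq0=\int_F\psi_E$ and $\int_E\psi_E\neq0$. The proof above needs no such step.
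\end{remark}

\end{document}
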